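# Grothendieck's inequality and the basis property of eigenvectors of group generators beyond Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the main theorems on groups of Hilbert space operators hold in the 2-convexified Tsirelson space $T^{(2)}$, which has an unconditional basis and contains no copy of $\ell_2$. Every bounded group of operators on $T^{(2)}$ is $R$-bounded, Stone's theorem holds, and every generator of a $C_0$-group has a bounded $\mathcal H^\infty$-calculus on a strip. Consequently, the theorem of Xu, Yung and Zwart on the Riesz basis property of eigenvectors has an exact analogue in $T^{(2)}$. Among spaces with a symmetric basis it holds only in $\ell_2$. This disproves a conjecture of Sklyar and Marchenko for every $\ell_p$, $p\ne2$.

## 1. Introduction

A form of Grothendieck's inequality says that a bounded operator $R$ from a Banach sequence lattice to a Hilbert space satisfies
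$$\Big(\sum_i\|Rx_i\|^2\Big)^{1/2}\le 2\|R\|\,\Big\|\Big(\sum_i|x_i|^2\Big)^{1/2}\Big\|. \tag{1}$$
Since the work of Krivine and Maurey it has been used to transfer questions about a single operator to weighted $\ell_2$-spaces, see [Pi], [LT, 1.f.14]. Transferring a whole family of operators with the same weights requires more than a uniform bound on their norms. The family must be $R$-bounded, see [KLW].

The families studied here are groups, and in particular the $C_0$-groups that solve equations $\dot x=Ax$, $t\in\mathbb R$. In a Hilbert space the following theorem of Xu, Yung and Zwart allows one to expand the solutions in eigenvectors.

**Theorem 1 ([XY], [Zw]).** *Let $A$ generate a $C_0$-group on a Hilbert space, and let $Ae_n=\lambda_ne_n$, $\|e_n\|=1$. Suppose that*
$$\operatorname{Lin}\{e_n\}\ \text{is dense}\qquad\text{and}\qquad\inf_{n\ne m}|\lambda_n-\lambda_m|>0. \tag{2}$$
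*Then $\{e_n\}$ is a Riesz basis.*

Sklyar and Marchenko [SM1], [SM2] showed that the gap condition cannot be dropped. In [SM1] they asked for analogues of Theorem 1 in Banach spaces with symmetric or unconditional bases. They conjectured that in $\ell_p$ condition (2) makes $\{e_n\}$ a symmetric basis.

Zwart's proof rests on the theorem of Boyadzhiev and deLaubenfels [BdL]: a group generator on a Hilbert space has a bounded $\mathcal H^\infty$-calculus on a strip. Each known Banach space version of that theorem has a cost. Haase [Ha] restricts the class of functions, Rozendaal [Ro] restricts the class of vectors, and Kalton and Weis [KW] assume $R$-boundedness of the group. Le Merdy's version [LM] of the Day–Dixmier theorem also assumes $R$-boundedness.

There is reason to expect these losses to be unavoidable. If every bounded family of operators on a space is $R$-bounded, the space is isomorphic to a Hilbert space [AB, Proposition 1.13]. Kalton and Lancien [KL] proved that $\ell_2$ is the only space with an unconditional basis on which all bounded analytic semigroups have maximal regularity; see also [Fa]. Some hypothesis such as an unconditional basis is needed to make these questions meaningful, since on hereditarily indecomposable spaces all group generators are bounded [RR].

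The main purpose of this paper is to show that for groups no loss occurs in the space $T^{(2)}$ of Figiel and Johnson [FJ]. Every bounded group of operators on $T^{(2)}$ is $R$-bounded, and every strongly continuous representation of a second countable locally compact group is $R$-bounded on compact sets (Theorem 10). The theorems of Day–Dixmier and Stone (Corollary 11), of Boyadzhiev–deLaubenfels (Theorem 12) and of Xu–Yung–Zwart (Theorem 13) then hold without any additional hypothesis. To our knowledge, this is the first non-Hilbertian space with an unconditional basis for which such results are obtained.

All of them follow from one geometric statement (Theorem 9). In the dual of $T^{(2)}$, a compact piece of any orbit lies in an ellipsoid of comparable diameter. To prove it we expand the orbit into a martingale, replace a random Tsirelson tree by a deterministic one, and close the estimate by means of (1).

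We then settle the case of symmetric bases. There Theorem 1 holds only in $\ell_2$, even if we ask merely for an unconditional basis of eigenvectors (Theorem 14). In $\ell_p$, $1<p<\infty$, the eigenvectors still form a Schauder basis (Proposition 15).

## 2. Auxiliary constructions and preliminary estimates

### 2.1. Spaces $T$, $T^{(2)}$ and their weights

Scalars are complex, operations on sequences are coordinatewise, and $\delta_n$, $n\ge 1$, are the unit vectors. Let $\mathcal K$ be the smallest set of sequences that contains all $\delta_n$ and contains $\frac12(u_1+\dots+u_r)$ whenever $u_i\in\mathcal K$ and
$$r\le\operatorname{supp}u_1<\dots<\operatorname{supp}u_r .$$
This set is countable. Tsirelson's space $T$ and its 2-convexification $X=T^{(2)}$ are the completions of $c_{00}$ in the norms
$$\|z\|_T=\sup_{u\in\mathcal K}\sum_nu(n)|z(n)|,\qquad\|x\|=\big\||x|^2\big\|_T^{1/2}.$$
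The space $X$ is superreflexive, contains no copy of $\ell_2$, and has $\{\delta_n\}$ as an unconditional basis [FJ], [CS]. Put $Y=X^*$, with the pairing $\langle x,y\rangle=\sum x(n)y(n)$.

Let $\|\cdot\|_*$ be the norm of $T^*$, and let $\mathcal W=\{w\ge0:\|w\|_*\le1\}$. This set of weights is convex and compact under pointwise convergence. It contains $\mathcal K$ and the sequence $(2^{-n})$. For $w\ge0$ put
$$\|x\|_w^2=\sum_nw(n)|x(n)|^2,\qquad\|y\|_{1/w}^2=\sum_n\frac{|y(n)|^2}{w(n)}\in[0,\infty],$$
where $0/0=0$. Then
$$\|x\|=\max_{w\in\mathcal W}\|x\|_w,\qquad\|y\|^2\le\|w\|_*\|y\|_{1/w}^2, \tag{3}$$
the second relation being used when $\|y\|_{1/w}<\infty$. If $w$ is the average of $w_1,\dots,w_r$, then $\|y\|_{1/w}\le\sqrt r\,\min_i\|y\|_{1/w_i}$.

**Definition 2.** A function $\phi:\mathbb N\to[1,\infty)$ is *tame* if it is bounded above by some iterate of $n\mapsto2^n$.

Sums, products and exponentials of tame functions are tame.

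**Proposition 3.**

1. *For each tame $\psi$ there is an equivalent lattice norm $\|\cdot\|_{*,\psi}$ on $T^*$ such that*
$$\big\|\max_{i\le r}w_i\big\|_{*,\psi}\le2\max_{i\le r}\|w_i\|_{*,\psi}$$
*whenever the $w_i\ge0$ are supported in $[n,\infty)$ and $r\le\psi(n)$.*
2. *$T^*$ is 2-convex: $\|(\sum_i|w_i|^2)^{1/2}\|_*\le C(\sum_i\|w_i\|_*^2)^{1/2}$.*

*Proof.* 1. We use two known theorems. By Casazza and Odell [CO] (see also [ChS]), $T$ has an equivalent lattice norm such that
$$\|z\|_M\ge\tfrac12\sum_{i\le n}\|1_{A_i}z\|_M$$
for all disjoint sets $A_1,\dots,A_n\subset[n,\infty)$. By [CS, Theorems IV.a.1 and IV.c.1], $\{\delta_{\Psi(n)}\}$ is equivalent to $\{\delta_n\}$ in $T$ for every iterate $\Psi$ of $2^n$.

Take such a $\Psi\ge\psi$. The equivalent norm $\|\sum z(n)\delta_{\Psi(n)}\|_M$ satisfies the displayed inequality for up to $\psi(n)$ disjoint subsets of $[n,\infty)$. Its dual norm has the required property, because $\max_i w_i=\sum_i1_{A_i}w_i$ for suitable disjoint sets $A_i$.

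2. Apply part 1 with $\psi(n)=2^n$. A sum of $r$ disjoint vectors from the unit ball of $T^*$ then has norm at most $C+\log_2r$. Grouping vectors dyadically by their norms gives an upper 3-estimate. This implies 2-convexity by [LT, 1.f.7]. $\square$

**Proposition 4.** *Let $H$ be a Hilbert space.*

1. *For each bounded $R:X\to H$ there is $w\in\mathcal W$ with $\|Rx\|\le2\|R\|\|x\|_w$ for all $x$. For each bounded $S:H\to Y$ there is $w\in\mathcal W$ with $\|Sh\|_{1/w}\le2\|S\|\|h\|$ for all $h$. In particular, each $y\in Y$ satisfies $\|y\|_{1/w}\le2\|y\|$ for some $w\in\mathcal W$.*
2. *For each tame $\phi$ there is $C$ with the following property. If a subspace $E\subset Y$ is supported in $[n,\infty)$ and $\dim E\le\phi(n)$, then some $w\in\mathcal W$ satisfies $\|y\|_{1/w}\le C\|y\|$ on $E$. For such a subspace of $X$, some $w\in\mathcal W$ satisfies $\|x\|\le C\|x\|_w$ on $E$.*
3. *Let $Z$ be $X$ or $Y$, let $\|F\|_{L^2(\mu;Z)}\le1$, and put $Sh=\int hF\,d\mu$. For $0<\varepsilon<1$ there is an orthogonal projection $\Pi$ on $L^2(\mu)$ of rank at most $C\varepsilon^{-4}$ with $\|S(I-\Pi)\|\le\varepsilon$. Here $C$ is absolute.*

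*Proof.* 1. This is Maurey's factorization argument. The functions
$$w\mapsto4\|R\|^2\sum_i\|x_i\|_w^2-\sum_i\|Rx_i\|^2,\qquad x_i\in c_{00},$$
form a convex cone of continuous affine functions on $\mathcal W$. By (1) and (3), each of them is nonnegative somewhere. By the minimax theorem they are all nonnegative at one point. The assertion about $S$ follows by duality.

2. Let $E\subset Y$. Choose a $\frac12$-net $\{y_i\}$ of its unit sphere with at most $5^{2\phi(n)}$ points. Choose $w_i\in\mathcal W$, supported in $[n,\infty)$, with $\|y_i\|_{1/w_i}\le2$. By Proposition 3, $w=\max w_i$ satisfies $\|w\|_*\le C$. Each unit vector of $E$ has the form $\sum_{j\ge0}c_jy_{i_j}$ with $|c_j|\le2^{-j}$. Hence $\|y\|_{1/w}\le4\|y\|$ on $E$, and it remains to normalize $w$.

If $E\subset X$, take a $\frac12$-net of the unit sphere of $E^*$. Extend its elements to unit vectors $y_i\in Y$ supported in $[n,\infty)$. With $w$ defined as before, $\|x\|\le2\max_i|\langle x,y_i\rangle|\le4\|x\|_w$.

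3. Every $r$-dimensional subspace of $X$ or $Y$ is $Cr^{1/4}$-isomorphic to a Hilbert space. Indeed, put $n=\lceil\sqrt r\rceil$. Part 2 applies to the restriction of the subspace to $[n,\infty)$, while on $[1,n)$ the norm is within a factor $\sqrt n$ of the $\ell_2$-norm.

Suppose that $h_1,\dots,h_r$ are orthonormal and $\|Sh_i\|>\varepsilon$. Let $z_i\in Z^*$ be unit vectors norming $Sh_i$. Then
$$r\varepsilon\le\int\Big\langle F,\sum_ih_iz_i\Big\rangle d\mu\le\Big\|\sum_ih_iz_i\Big\|_{L^2(\mu;Z^*)}\le Cr^{1/4}r^{1/2}.$$
Thus $r\le C\varepsilon^{-4}$. Let $\Pi$ project onto the span of a maximal such family. $\square$

The next inequality is proved by a Bellman function argument of a familiar kind, cf. [NT].

**Proposition 5.** *Let $(f_k)_{k=0}^L$ and $(W_k)_{k=0}^L$ be bounded scalar martingales with respect to the same filtration, with $W_k\ge0$. Then*
$$\sum_{k=1}^L\mathbb E\frac{|f_k-f_{k-1}|^2}{(W_k+W_{k-1})^{1/2}}\le3\,\mathbb E\frac{|f_L|^2}{W_L^{1/2}}.$$

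*Proof.* By monotone convergence we may replace $W_k$ by $W_k+\varepsilon$. Put $B(z,u)=|z|^2u^{-1/2}$. Its second derivative in the direction $(a,b)$ is at least
$$u^{-1/2}\big(2|a|^2-2|a|c+\tfrac34c^2\big)\ge\tfrac23|a|^2u^{-1/2},\qquad c=|z||b|/u.$$
By Taylor's formula, $B(f_k,W_k)-B(f_{k-1},W_{k-1})$ is at least a linear term of mean zero plus $\frac13|f_k-f_{k-1}|^2(W_k+W_{k-1})^{-1/2}$. Take expectations and sum. $\square$

### 2.2. Trees of intervals

For an interval $J\subset\mathbb N$ write $J^\circ=J\setminus\{\min J\}$.

**Proposition 6.** *Let $u\in\mathcal K$. To each finite interval $J$ one can assign a number $\rho_u(J)\in[0,1]$ and a set $D_u(J)$ of at most $\min J$ integers so that:*

1. *$\|1_{J^\circ}u\|_*\le2\rho_u(J)$;*
2. *$\rho_u(J')\le\frac12\rho_u(J)$ for every interval $J'\subset J$ with $J'^\circ\cap D_u(J)=\emptyset$.*

*Proof.* We construct successively finer partitions $\mathcal Q_m$ of $\mathbb N$ into intervals. Put $\mathcal Q_0=\{\mathbb N\}$, and obtain $\mathcal Q_1$ by cutting in front of $\min\operatorname{supp}u$. For $m\ge1$ we maintain the following alternative for $I\in\mathcal Q_m$: either $u$ vanishes on $I^\circ$, or $2^{m-1}1_Iu$ belongs to $\mathcal K$ and its support starts at $\min I$.

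If $u$ vanishes on $I^\circ$, keep $I$. Otherwise $2^{m-1}1_Iu=\frac12(u_1+\dots+u_r)$ as in the definition of $\mathcal K$, with $r\le\min I$. Cut $I$ in front of the points $\min\operatorname{supp}u_i$, $i\ge2$. The alternative is preserved.

Thus each $I\in\mathcal Q_m$ receives at most $\min I$ cuts, and $\|1_{I^\circ}u\|_*\le2^{1-m}$. Define
$$\rho_u(J)=\inf\{2^{-m}:J\subset I\text{ for some }I\in\mathcal Q_m\}.$$
This gives part 1. If $\rho_u(J)=0$, put $D_u(J)=\emptyset$. If $\rho_u(J)=2^{-m}$ and $J\subset I\in\mathcal Q_m$, let $D_u(J)$ consist of the points in front of which $I$ is cut. An interval $J'$ as in part 2 then lies in one member of $\mathcal Q_{m+1}$. $\square$

For a probability measure $p$ on $\mathcal K$ put
$$v_p=\Big(\int u^2\,dp(u)\Big)^{1/2}.$$
The following proposition replaces a random weight by a single weight on the tails of subspaces of controlled dimension.

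**Proposition 7.** *For each tame $\phi$ there is $C$ with the following property. Let $N\ge2$, let $\nu$ be a probability measure on $\mathcal K$, and let $E_1\subset E_2\subset\cdots$ be subspaces of $Y$ with $\dim E_k\le\phi(k)$. Then there are $w\in\mathcal W$ and bounded functions $\theta_k:\mathcal K\to[1,\infty)$, with $\int\theta_k^2\,d\nu\le2$, such that*
$$\|1_{(k,N]}a\|_{1/w}\le C\Big(\int\theta_k^2\,dp\Big)^{1/4}\|1_{[1,N]}(a+b)\|_{1/v_p}+C2^{k/2}\|b\| \tag{4}$$
*for all $k\ge1$, $a\in E_k$, $b\in Y$ and all probability measures $p$ on $\mathcal K$.*

*Proof.* *The tree.* We build a finite tree of intervals whose root is $[1,N]$ and whose leaves are singletons. Let $J$ be a node with at least two points, and let $n=\min J$. The measure $\tau(\{i\})=\nu\{u:i\in D_u(J)\}$ has mass at most $n$.

The first child of $J$ is $\{n\}$. To obtain the others, divide $J^\circ$ from left to right into intervals $J'$, each as long as possible subject to $\tau(J'^\circ)\le8^{-n}$. For every $J'$ except the last, $J'^\circ$ together with the next integer has mass greater than $8^{-n}$. These sets are disjoint, so $J$ has at most $n8^n+2$ children.

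Let $l(J)$ denote the depth, the root having depth $0$. By construction,
$$\min J\ge l(J)+1\quad\text{if }J\text{ is not a leaf}. \tag{5}$$

*The functions $\theta_k$.* For $k\ge N$ the left side of (4) vanishes, and we put $\theta_k=1$. For $k<N$ let $J_0\supset\dots\supset J_m=\{k\}$ be the nodes containing $k$, and put
$$\theta_k(u)=\max\big(1,\ \max_l2^l\rho_u(J_l)\big).$$
Call $l<m$ *bad* for $u$ if $J_{l+1}^\circ$ meets $D_u(J_l)$. By (5) this has $\nu$-probability at most $8^{-l-1}$. If $l$ is not bad, then $2^{l+1}\rho_u(J_{l+1})\le2^l\rho_u(J_l)$. Since $\rho_u\le1$, we get
$$\theta_k(u)^2\le1+\sum_{l\text{ bad}}4^{l+1},$$
and therefore $\int\theta_k^2\,d\nu\le2$.

*The weight.* For each node $J$, apply Proposition 4(2) to the subspace $1_JE_{\min J}$. We obtain $w_J\in\mathcal W$, which may be taken supported in $J$, with $\|y\|_{1/w_J}\le C\|y\|$ on this subspace. Starting from the leaves, define
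$$\bar w_J=\tfrac12\max\big(2w_J,\ \max_{J'\text{ child of }J}\bar w_{J'}\big).$$
Take $\psi(n)=n8^n+3$ in Proposition 3(1). The factor $\frac12$ cancels the factor $2$ there, so by induction
$$\|\bar w_J\|_{*,\psi}\le2\max_I\|w_I\|_{*,\psi}\le C.$$
Normalizing $\bar w_{[1,N]}$ gives $w\in\mathcal W$ with $w\ge c\,2^{-l(J)}w_J$ for every node $J$. Here $c>0$ depends only on $\phi$.

*The estimate.* Write $\hat J$ for the parent of $J$. The nodes $J$ with $k\in\hat J$ and $k<\min J$ form a partition $\mathcal J_k$ of $(k,N]$. Define a seminorm on $Y$ by
$$\sigma_k(y)^2=\sum_{J\in\mathcal J_k}2^{l(J)}\|1_Jy\|^2.$$
We have $E_k\subset E_{\min J}$ for $J\in\mathcal J_k$. Consequently
$$\|1_{(k,N]}a\|_{1/w}\le C\sigma_k(a)\le C\sigma_k(a+b)+C\sigma_k(b).$$

By (5), $l(J)\le k$ for $J\in\mathcal J_k$. Proposition 4(1) and (3) give $\sum_J\|1_Jb\|^2\le4\|b\|^2$. Hence $\sigma_k(b)\le2\cdot2^{k/2}\|b\|$.

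Finally, $J\subset\hat J^\circ$ for $J\in\mathcal J_k$, so Proposition 6 gives $\|1_Ju\|_*\le2^{2-l(J)}\theta_k(u)$. By 2-convexity,
$$\|1_Jv_p\|_*\le C2^{-l(J)}\Big(\int\theta_k^2\,dp\Big)^{1/2}.$$
Applying (3) on each $J$ and summing, we find
$$\sigma_k(a+b)^2\le C\Big(\int\theta_k^2\,dp\Big)^{1/2}\|1_{[1,N]}(a+b)\|_{1/v_p}^2.$$
This proves (4). $\square$

## 3. Groups and the eigenvectors of their generators on the space $T^{(2)}$

### 3.1. Orbits of locally compact groups

In this subsection $G$ is a second countable locally compact group with right Haar measure $\mu$, and $\pi$ is a strongly continuous representation of $G$ on $Y$. The representation need not be bounded.

**Proposition 8.** *Let $K,V\subset G$ be compact, with $\mu(V)>0$. There is $C$ such that for every $w_0\in\mathcal W$ one can find $w_1\in\mathcal W$ with*
$$\|\pi(g)z\|_{1/w_1}^2\le C\int_V\|\pi(s)z\|_{1/w_0}^2\,d\mu(s),\qquad g\in K,\ z\in Y.$$

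*Proof.* The map $x\mapsto(\pi(\gamma^{-1})^*x)_{\gamma\in VK^{-1}}$ from $X$ to $L^2(VK^{-1};\ell_2(w_0))$ is bounded independently of $w_0$. Proposition 4(1) gives $w_1$ such that
$$\int_{VK^{-1}}\|\pi(\gamma^{-1})^*x\|_{w_0}^2\,d\mu(\gamma)\le C\|x\|_{w_1}^2.$$
Integrate the identity $\langle x,\pi(g)z\rangle=\langle\pi(gs^{-1})^*x,\pi(s)z\rangle$ over $s\in V$. The Cauchy–Schwarz inequality and the substitution $\gamma=sg^{-1}$ give
$$|\langle x,\pi(g)z\rangle|^2\le C\|x\|_{w_1}^2\int_V\|\pi(s)z\|_{1/w_0}^2\,d\mu(s).$$
Take the supremum over $x\in c_{00}$ with $\|x\|_{w_1}\le1$. $\square$

**Theorem 9.** *For every compact $K\subset G$ there is $C$ such that each $y\in Y$ admits a weight $w\in\mathcal W$ with*
$$\|\pi(g)y\|_{1/w}\le C\|y\|\qquad\text{for all }g\in K.$$

*Proof.* Choose compact symmetric neighbourhoods $V_k$ of the identity, and normalize $\mu$, so that
$$V_{k+1}^2\subset V_k,\qquad\mu(V_0)=1,\qquad\mu(V_k)\ge\kappa^k$$
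for some $\kappa>0$. For $G=\mathbb R$ take intervals, and for compact $G$ take $V_k=G$. In general, the Gleason–Yamabe theorem [Ta] provides an open subgroup whose quotient by a compact normal subgroup is a Lie group. Take the preimages of the closed balls of radii $r2^{-k}$ in a left-invariant Riemannian metric, with $r$ small.

Put $Q=V_0^2$ and $M=\sup_Q\|\pi(g)\|$. Fix $y$ with $\|y\|=1$ and an integer $L\ge2$. All constants and tame functions below are independent of $y$, of $L$, and of the integer $N$ in Step 3.

**Step 1. A martingale adapted to the coordinates.** Define $R_n:Y\to L^2(Q)$ by $(R_nz)(g)=\langle\delta_n,\pi(g)z\rangle$. This is the transpose of the operator of Proposition 4(3) associated with $F(g)=\pi(g)^*\delta_n$. Hence $R_n$ is within $2^{-k}/(4M)$ of an operator of rank at most $C16^k$ and norm at most $C$.

Cover the relevant ball in the range of that operator by sets of diameter $2^{-k-1}$. We obtain a partition of the ball of radius $M$ in $Y$ into at most $(C2^k)^{C16^k}$ Borel sets whose images under $R_n$ have diameter at most $2^{-k}$. The common refinement of these partitions for $n\le k$ has a tame number of members.

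We define $y_L,\dots,y_0$ backwards, starting with $y_L=y$. Each $y_k$ will be an average of vectors $\pi(\gamma)y$ with $\gamma\in V_{k+1}$. Thus $\|\pi(s)y_k\|\le M$ for $s\in V_{k+1}$. Given $y_k$ with $k\ge1$, the pigeonhole principle provides a Borel set $B_k\subset V_{k+1}$ such that
$$\mu(B_k)\ge1/\phi_0(k),\qquad\|R_n(\pi(s)-\pi(s'))y_k\|\le2^{-k}\quad(s,s'\in B_k,\ n\le k), \tag{6}$$
where $\phi_0$ is tame. (This choice resembles the selection of almost periods in [CrS].) Let $y_{k-1}$ be the average of $\pi(s)y_k$ over $B_k$.

Let $s_0,\dots,s_L$ be independent, with $s_0$ uniform on $V_0$ and $s_k$ uniform on $B_k$. Put
$$g_k=s_0\cdots s_k,\qquad f_k=\pi(g_k)y_k.$$
Then $(f_k)$ is a martingale for the filtration $\mathcal F_k=\sigma(s_0,\dots,s_k)$, and $f_L=\pi(g_L)y$. Put $d_0=f_0$ and $d_k=f_k-f_{k-1}$.

Let $\mathbb E'$ denote integration in $s_0$ alone. We have $s_1\cdots s_k\in V_1$, and $V_1\subset V_0\gamma\subset Q$ for $\gamma\in V_1$. Therefore
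$$\int_{V_1}\Phi\,d\mu\le\mathbb E'\Phi(g_k)\le\int_Q\Phi\,d\mu\qquad(\Phi\ge0). \tag{7}$$
Since $d_k=\pi(g_{k-1})(\pi(s_k)y_k-y_{k-1})$, relations (6) and (7) give
$$\mathbb E'|d_k(n)|^2\le4^{-k}\qquad(1\le n\le k\le L). \tag{8}$$

**Step 2. Finite-dimensional approximation.** For $k<L$ we have $f_k=S_kh_k$, where
$$S_kh=\int_Qh(g)\pi(g)y_{k+1}\,d\mu(g),\qquad h_k=\frac{1_{g_kB_{k+1}}}{\mu(g_kB_{k+1})}.$$
The operator $S_k$ is not random. The modular function is bounded above and below on $Q$, so $\|h_k\|_2^2\le C\phi_0(k+1)$.

By Proposition 4(3) there are nonrandom projections $\Pi_k$ of tame rank with $\|S_k(I-\Pi_k)\|\,\|h_k\|_2\le4^{-k-1}$. By Proposition 4(1) there are nonrandom $u_k\in\mathcal W$ with
$$\|S_k(I-\Pi_k)h_k\|_{1/u_k}\le2\cdot4^{-k-1}.$$
For $w'=\sum_{k<L}2^{-k-1}u_k\in\mathcal W$ it follows that $\|S_k(I-\Pi_k)h_k\|_{1/w'}\le2^{-k}$.

Let $E_k$ be the sum of the ranges of $S_j\Pi_j$ over $j\le\min(k,L-1)$. Then $\dim E_k\le\phi(k)$ for $k\ge1$, with $\phi$ tame, and
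$$d_k=a_k+b_k,\qquad a_k\in E_k,\qquad\|b_k\|\le\|b_k\|_{1/w'}\le3\cdot2^{-k}\qquad(0\le k<L). \tag{9}$$
Applying Proposition 4(1) to the operators $S_k$ themselves and averaging the weights, we also see that
$$\Lambda^2:=\inf_{w\in\mathcal W}\sum_{k<L}\mathbb E\|d_k\|_{1/w}^2<\infty.$$
Our aim is to prove that $\Lambda\le C$.

**Step 3. An estimate of first moments.** We claim that some $w_2\in\mathcal W$ satisfies
$$\sum_{k<L}\mathbb E\big(\mathbb E'\|d_k\|_{1/w_2}\big)^2\le C. \tag{10}$$

Fix $N\ge2$. By the bipolar theorem, each element of $\mathcal W$ is dominated on $[1,N]$ by $2\int u\,dp\le2v_p$ for some finitely supported probability measure $p$ on $\mathcal K$ with rational masses. By Proposition 4(1), every $g\in Q$ therefore admits such a measure $p^g$ with
$$\|1_{[1,N]}\pi(g)y\|_{1/v_{p^g}}^2\le8M^2.$$
Take the first such measure in a fixed enumeration, so that $g\mapsto p^g$ is Borel. Apply Proposition 7 to the spaces $E_k$ and to $\nu=\mu(Q)^{-1}\int_Qp^g\,d\mu(g)$. This gives a weight $w^{(N)}$ and functions $\theta_k$.

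Consider the random probability measures
$$p_k=\mathbb E[p^{g_L}\mid\mathcal F_k],\qquad q_k=\tfrac12(p_k+p_{k-1}).$$
Each coordinate of $v_{p_k}^2$ is a martingale. Proposition 5, summed over the coordinates $n\le N$, yields
$$\sum_{k=1}^L\mathbb E\|1_{[1,N]}d_k\|_{1/v_{q_k}}^2\le3\sqrt2\,\mathbb E\|1_{[1,N]}f_L\|_{1/v_{p_L}}^2\le C. \tag{11}$$

By (7), $\mathbb E'\int\theta_k^2\,dp^{g_L}\le2\mu(Q)$ for all values of $s_1,\dots,s_L$. Conditioning on $\mathcal F_j$ means integrating in $s_{j+1},\dots,s_L$, which commutes with $\mathbb E'$. Hence $\mathbb E'\int\theta_k^2\,dq_k\le2\mu(Q)$ as well.

Use (4) with $a=a_k$, $b=b_k$ and $p=q_k$, and apply the Cauchy–Schwarz inequality in $s_0$. For $1\le k<L$ we get
$$\big(\mathbb E'\|1_{(k,N]}a_k\|_{1/w^{(N)}}\big)^2\le C\,\mathbb E'\|1_{[1,N]}d_k\|_{1/v_{q_k}}^2+C2^{-k}.$$
Take expectations and sum, using (11). Then let $N\to\infty$ along a subsequence on which $w^{(N)}$ converges pointwise to some $w''\in\mathcal W$. By Fatou's lemma,
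$$\sum_{1\le k<L}\mathbb E\big(\mathbb E'\|1_{(k,\infty)}a_k\|_{1/w''}\big)^2\le C.$$

For $k\ge1$ write
$$d_k=1_{[1,k]}d_k+1_{(k,\infty)}a_k+1_{(k,\infty)}b_k.$$
With the weight $(2^{-n})$, the first term has mean square norm at most $2^{1-k}$ by (8). The second term is controlled by $w''$, and the third by $w'$ through (9). For $d_0=a_0+b_0$ use $w'$ together with the weight that Proposition 4(2) gives for $E_1$ and $n=1$; here $\|a_0\|\le M+3$. The average of these four weights satisfies (10).

**Step 4. From first to second moments.** By compactness and Fatou's lemma, the infimum $\Lambda^2$ is attained at some $w_0\in\mathcal W$. Let $w_1$ correspond to $w_0$ in Proposition 8, with $K=V=V_0$. Each $d_k$ has the form $\pi(s_0)z_k$, where $z_k$ does not depend on $s_0$. Therefore
$$\|d_k\|_{1/w_1}\le C\xi_k,\qquad\xi_k=\big(\mathbb E'\|d_k\|_{1/w_0}^2\big)^{1/2},$$
and $\xi_k$ does not depend on $s_0$ either.

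For $w=\frac12(w_1+w_2)$ we have $\|d_k\|_{1/w}^2\le2\|d_k\|_{1/w_1}\|d_k\|_{1/w_2}$. By (10) and the Cauchy–Schwarz inequality,
$$\Lambda^2\le\sum_{k<L}\mathbb E\|d_k\|_{1/w}^2\le C\sum_{k<L}\mathbb E\big[\xi_k\,\mathbb E'\|d_k\|_{1/w_2}\big]\le C\Lambda.$$
Since $\Lambda$ is finite, $\Lambda\le C$.

**Step 5. Conclusion.** By orthogonality, $\mathbb E|f_L(n)|^2=\sum_{k\le L}\mathbb E|d_k(n)|^2$. Let $\tilde w_L$ be the average of $w_0$ and $(2^{-n})$. Using (7), the bound on $\Lambda$, and (8) for $k=L$, we obtain
$$\int_{V_1}\|1_{[1,L]}\pi(g)y\|_{1/\tilde w_L}^2\,d\mu(g)\le C.$$
Let $L\to\infty$ along a subsequence on which $\tilde w_L$ converges pointwise to some $\tilde w$. Fatou's lemma gives $\int_{V_1}\|\pi(g)y\|_{1/\tilde w}^2\,d\mu\le C$. Proposition 8 with $V=V_1$ completes the proof. $\square$

### 3.2. $R$-boundedness and Stone's theorem

A family of operators is *$R$-bounded* if
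$$\mathbb E\Big\|\sum_i\varepsilon_iU_ix_i\Big\|\le C\,\mathbb E\Big\|\sum_i\varepsilon_ix_i\Big\|$$
for all finite choices of its members $U_i$ and of vectors $x_i$. Here $\varepsilon_i$ are independent random signs. The lattices $X$ and $Y$ have finite cotype, so $\mathbb E\|\sum\varepsilon_ix_i\|$ is equivalent to $\|(\sum|x_i|^2)^{1/2}\|$ [LT, 1.d.6]. In particular, a family on $X$ is $R$-bounded if and only if the adjoint family on $Y$ is.

**Theorem 10.** *The following statements hold on $T^{(2)}$ and on its dual.*

1. *Every strongly continuous representation of a second countable locally compact group is $R$-bounded on compact sets.*
2. *Every bounded group of invertible operators is $R$-bounded.*

*Proof.* By reflexivity the contragredient representation is again strongly continuous, so it suffices to work on $Y$.

1. Fix a compact set $V$ of positive measure and put $\Gamma y=(\int_V|\pi(s)y|^2d\mu(s))^{1/2}$. Theorem 9 and (3) give $\|\Gamma y\|\le C\|y\|$. Each coordinate of $\Gamma$ is a Hilbertian seminorm, so the Kahane–Khintchine inequality gives
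$$\Big\|\Big(\sum_i(\Gamma y_i)^2\Big)^{1/2}\Big\|\le C\,\mathbb E\Big\|\Gamma\Big(\sum_i\varepsilon_iy_i\Big)\Big\|\le C\,\mathbb E\Big\|\sum_i\varepsilon_iy_i\Big\|.$$
Choose $w_0$ for the vector on the left by Proposition 4(1), and then $w_1$ by Proposition 8. For $g_i$ in a compact set $K$ we get
$$\Big\|\Big(\sum_i|\pi(g_i)y_i|^2\Big)^{1/2}\Big\|^2\le\sum_i\|\pi(g_i)y_i\|_{1/w_1}^2\le C\sum_i\|\Gamma y_i\|_{1/w_0}^2\le C\Big(\mathbb E\Big\|\sum_i\varepsilon_iy_i\Big\|\Big)^2.$$

2. Let $\mathcal G$ be a group of operators bounded by $M$. We use the Jacobs–de Leeuw–Glicksberg decomposition, which applies to all bounded groups on reflexive spaces [BJM, Chapter 6]. It provides a projection $P$ in the weak operator closure of $\mathcal G$ that commutes with $\mathcal G$, such that $\mathcal G|_{PY}$ is relatively compact in the strong topology. The strong closure of $\{gP+I-P:g\in\mathcal G\}$ is thus a compact metrizable group. By part 1, the family $\{gP\}$ is $R$-bounded.

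Let $E\subset\ker P$ have dimension $n$. Since $P$ vanishes on $E$, some $g\in\mathcal G$ satisfies $\|1_{[1,n)}gy\|\le\|y\|/(2M)$ on $E$. The map $y\mapsto1_{[n,\infty)}gy$ is then a $2M^2$-isomorphism of $E$ onto a subspace covered by Proposition 4(2).

The finite-dimensional subspaces of $\ker P$ are therefore uniformly Euclidean, and $\ker P$ is isomorphic to a Hilbert space. On such a space bounded families are $R$-bounded. Hence $\{g(I-P)\}$ is $R$-bounded, and so is $\mathcal G$. $\square$

Le Merdy [LM] proved that a $\gamma$-bounded strongly continuous representation of an amenable locally compact group extends to a bounded homomorphism of its group $C^*$-algebra. Every $R$-bounded family is $\gamma$-bounded. Moreover, bounded representations of commutative $C^*$-algebras on reflexive spaces are given by spectral measures [DS, XVII.2]. Theorem 10(2) thus has the following consequence.

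**Corollary 11.** *Every bounded strongly continuous representation of an amenable locally compact group $G$ on $T^{(2)}$ extends to a bounded homomorphism of $C^*(G)$. In particular, every bounded $C_0$-group on $T^{(2)}$ has the form $\int_{\mathbb R}e^{it\xi}\,dE(\xi)$ for a strongly countably additive spectral measure $E$. Every invertible $U$ with $\sup_{n\in\mathbb Z}\|U^n\|<\infty$ is a spectral operator of scalar type.*

### 3.3. Functional calculus and the basis property of eigenvectors

Put $\Sigma_\alpha=\{z:|\operatorname{Re}z|<\alpha\}$.

**Theorem 12.** *Let $A$ generate a $C_0$-group $U$ on $T^{(2)}$ or on its dual, with $\|U(t)\|\le Me^{\omega|t|}$. Then $A$ has a bounded $\mathcal H^\infty(\Sigma_\alpha)$-calculus for every $\alpha>\omega$.*

*Proof.* Fix $\omega<\beta<\alpha$. First let $f(z)=\int\eta(s)e^{sz}ds$ with $e^{\beta|s|}\eta\in L^1(\mathbb R)$, so that $f(A)=\int\eta(s)U(s)\,ds$. We show that
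$$\|f(A)\|\le C\sup_{|\operatorname{Re}z|=\beta}|f(z)|. \tag{12}$$
By taking adjoints we may assume that $U$ acts on $Y$.

Fix $y\in Y$. For each $m\in\mathbb Z$, Theorem 9 applied to $U(m)y$ gives $w_m\in\mathcal W$ with
$$\|U(m+t)y\|_{1/w_m}\le Ce^{\omega|m|}\|y\|,\qquad0\le t\le1.$$
Put $w=\frac14\sum_m(1+m^2)^{-1}w_m\in\mathcal W$ and
$$[z]^2=\int_{\mathbb R}e^{-2\beta|t|}\|U(t)z\|_{1/w}^2\,dt,\qquad z\in Y.$$
Then $[y]\le C\|y\|$. By (3) we also have $\|z\|\le C[z]$ for all $z$.

If $\Phi(t)$ is a coordinate of $U(t)y$, the corresponding coordinate of $U(t)f(A)y$ is $\int\eta(s)\Phi(t+s)\,ds$. Split $\Phi$ into its restrictions $\Phi_\pm$ to the two half-lines. The function
$$e^{\mp\beta t}\int\eta(s)\Phi_\pm(t+s)\,ds$$
is the image of $e^{-\beta|t|}\Phi_\pm$ under the Fourier multiplier $f(\pm\beta+i\xi)$. Since $e^{-\beta|t|}\le e^{\mp\beta t}$, Plancherel's theorem and summation over the coordinates give
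$$[f(A)y]\le2\sup_{|\operatorname{Re}z|=\beta}|f(z)|\cdot[y].$$
This proves (12).

For $f\in\mathcal H^\infty(\Sigma_\alpha)$ and $\varepsilon>0$, the function $f(z)e^{\varepsilon z^2}$ has the form just considered. Let $\varepsilon\to0$ and apply the convergence lemma [Ha, Section 2]. $\square$

A Riesz basis is the image of the canonical basis of $\ell_2$ under an isomorphism. The next theorem is therefore the exact analogue of Theorem 1.

**Theorem 13.** *Let $A$ generate a $C_0$-group on $T^{(2)}$, let $Ae_n=\lambda_ne_n$ with $\|e_n\|=1$, and suppose that (2) holds. Then $\{e_n\}$ is an unconditional basis. Moreover, there are an automorphism $S$ of $T^{(2)}$ and a permutation $\sigma$ of $\mathbb N$ such that $e_n=S\delta_{\sigma(n)}$ for all $n$.*

*Proof.* The points $\lambda_n$ are uniformly separated and satisfy $|\operatorname{Re}\lambda_n|\le\omega$. Fix $\alpha>\omega$. By Carleson's theorem [Ga, VII.1] they form an interpolating sequence for the half-plane $\operatorname{Re}z>-\alpha$. For any signs $\varepsilon_n$ there is thus $f\in\mathcal H^\infty(\Sigma_\alpha)$ with $f(\lambda_n)=\varepsilon_n$ and $\|f\|_\infty\le C$. Theorem 12 gives
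$$\Big\|\sum\varepsilon_nc_ne_n\Big\|\le C\Big\|\sum c_ne_n\Big\|$$
for all finite sums. As the span is dense, $\{e_n\}$ is an unconditional basis.

By [BCLT], any two normalized unconditional bases of the real space $T^{(2)}$ are equivalent up to a permutation. That space is isomorphic to its square [CS, Proposition I.12], so this applies to the real bases $\{e_n,ie_n\}$ and $\{\delta_n,i\delta_n\}$ of $X$. These are equivalent to the squares of $\{e_n\}$ and $\{\delta_n\}$. Unconditional bases with permutatively equivalent squares are permutatively equivalent [AA]. This gives the second assertion for real coefficients, and unconditionality extends it to complex ones. $\square$

## 4. Generators with separated eigenvalues on spaces with a symmetric basis

**Theorem 14.** *Let $Z$ be a Banach space with a symmetric basis. There is a bounded periodic $C_0$-group on $Z$ whose generator has the simple eigenvalues $in$, $n\in\mathbb Z$, and a complete family of eigenvectors. This family is an unconditional basis only if $Z$ is isomorphic to $\ell_2$.*

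*Proof.* Renorm $Z$ so that its basis is normalized and its norm is invariant under permutations and unimodular multipliers.

Take Meyer's periodic wavelet basis of $L^2(\mathbb T)$ [Me, Chapter 3]. It is orthonormal and consists of $1$ and the trigonometric polynomials
$$\psi_{j,k}(t)=\psi_{j,0}(t-2\pi k2^{-j}),\qquad j\ge0,\quad0\le k<2^j.$$
The frequencies of $\psi_{j,k}$ satisfy $2^j/3<|n|<2^{j+2}/3$. Moreover, $\sum_k|\psi_{j,k}|\le C2^{j/2}$, and hence $\|\psi_{j,k}\|_1\le C2^{-j/2}$. Identify this basis with the basis of $Z$. The finitely supported vectors then become exactly the trigonometric polynomials.

Let $U(t)$ be translation by $t$. Its matrix entries vanish between levels $j,j'$ with $|j-j'|\ge2$. For the remaining pairs of levels,
$$\sum_{k'}|(U(t)\psi_{j,k},\psi_{j',k'})_{L^2}|\le C2^{-j/2}2^{j'/2}\le C.$$
Thus the absolute row and column sums are uniformly bounded. A finite doubly substochastic matrix is dominated by a convex combination of permutation matrices, so $U(t)$ is uniformly bounded on $Z$. The group is strongly continuous on trigonometric polynomials, hence on $Z$. The projections $\frac1{2\pi}\int_0^{2\pi}e^{-int}U(t)\,dt$ have rank one, so the eigenvectors are the characters.

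Suppose that the characters form an unconditional basis. Let $\Phi(m)$ be the norm of a sum of $m$ basis vectors, and put $\beta_j=2^{-j/2}\Phi(2^j)$. Consecutive numbers $\beta_j$ are comparable. For $j\ge1$ and $f=\sum_kc_k\psi_{j,k}$ put
$$f_\varepsilon=\sum_n\varepsilon_n\hat f(n)e^{int}.$$
This polynomial involves only the levels $j-1,j,j+1$, and its $L^2$-norm is $\|c\|_2$. The variance
$$\mathbb E|(f_\varepsilon,\psi_{l,k})_{L^2}|^2=\sum_n|\hat f(n)|^2|\hat\psi_{l,0}(n)|^2$$
does not depend on $k$. On one of the three levels it is therefore at least $2^{-l}\|c\|_2^2/3$. Khintchine's inequality and the convexity of the norm give
$$C\|c\|_Z\ge\mathbb E\|f_\varepsilon\|_Z\ge C^{-1}\beta_j\|c\|_2.$$

The maps $f\mapsto f_\varepsilon$ are self-adjoint in $L^2$, so they are also uniformly bounded in the dual norm. For that norm $\Phi(m)$ is replaced by $m/\Phi(m)$, and $\beta_j$ by $1/\beta_j$. The same argument and duality yield $\|c\|_Z\le C\beta_j\|c\|_2$.

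Taking a unit vector for $c$ shows that $\beta_j$ is bounded above and below. Hence $\|c\|_Z$ is equivalent to $\|c\|_2$ on $\mathbb C^{2^j}$, uniformly in $j$. $\square$

Symmetric bases are unconditional, so the conjecture of [SM1] is false for every $1\le p<\infty$, $p\ne2$. Haase's calculus shows what remains of it.

**Proposition 15.** *Let $A$ generate a $C_0$-group on a UMD space, for example on $\ell_p$, $1<p<\infty$. If its eigenvectors satisfy (2), they form a Schauder basis when ordered so that $|\operatorname{Im}\lambda_n|$ is nondecreasing.*

*Proof.* Let $\alpha$ exceed the exponential type of the group. By [Ha, Theorem 3.6],
$$\|f(A-ir)\|\le C\sup_{\Sigma_\alpha}\big(|f(z)|+|zf'(z)|\big),\qquad r\in\mathbb R.$$
The entire function $\chi(z)=\pi^{-1/2}\int_{-iz}^\infty e^{-u^2}du$ satisfies $|\chi(z)-1_{\{\operatorname{Im}z<0\}}|\le C|e^{z^2}|$. By Carleson's theorem there are uniformly bounded $h_r\in\mathcal H^\infty(\Sigma_{2\alpha})$ such that $\chi+e^{z^2}h_r$ agrees with this indicator at all points $\lambda_n-ir$.

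By Cauchy's estimates and the bound above, the coordinate projections corresponding to $\{\operatorname{Im}\lambda_n<r\}$ are uniformly bounded. Functions $e^{z^2}h$, with $r=\operatorname{Im}\lambda_n$, show in the same way that the rank-one coordinate projections are uniformly bounded. Only boundedly many $\lambda_n$ have a given imaginary part. Hence all partial sum projections are uniformly bounded. $\square$

## 5. Concluding remarks

The two cases of the problem raised in [SM1] have opposite answers. Among spaces with a symmetric basis, Theorem 1 characterizes $\ell_2$. Among spaces with an unconditional basis it does not, and neither do the theorems of Stone and of Boyadzhiev–deLaubenfels. Theorems 10 and 12 pass to complemented subspaces of $T^{(2)}$ and of its dual, since a group can be extended by the identity on a complement. Hence so does the first assertion of Theorem 13.

It was also asked in [SM1] whether an unbounded group generator on a Hilbert space can have a normalized conditional basis of eigenvectors. A block version of the usual Schauder multiplier construction gives one. Let $\{v_j\}$ be a normalized conditional basis of $\ell_2$, and let $H_m=\operatorname{Lin}\{v_1,\dots,v_m\}$. On the orthogonal sum of the spaces $H_m$, put $Av_j=i(2m+j/m)v_j$ in the $m$-th summand. Summation by parts shows that $A$ is a bounded perturbation of a skew-adjoint operator with compact resolvent. Its eigenvectors, taken block by block, form a normalized conditional basis.

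We do not know an intrinsic description of the spaces with an unconditional basis on which every bounded group is $R$-bounded.
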